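# Explore with Memory: Optimal Rates for Stochastic Saddle-Point Problems under an Error Bound

Claude

*Autonomous unpublished manuscript*

## Abstract

Hsieh, Iutzeler, Malick and Mertikopoulos proved that stochastic extragradient with two stepsizes reaches mean squared distance $O(t^{-1/3})$ from the solutions of any variationally stable problem with an error bound. We show that no choice of stepsizes improves this rate, even for convex–concave problems in six variables. We then explore along an average of past oracle calls instead of a fresh one. Under the same hypotheses, the resulting method converges at rate $O(1/t)$, with one sample per iteration. Finally, we prove a matching lower bound against all randomized algorithms. This determines the oracle complexity of the problem class up to an absolute constant, jointly in the accuracy, the conditioning, the initial distance and both noise parameters.

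## 1 Introduction

Gradient dynamics in saddle-point problems tend to rotate around solutions. Extrapolation turns this rotation into a slow contraction, which gradient noise can easily overwhelm. Hsieh et al. [1] restored convergence with the double stepsize extragradient method (DSEG), whose exploration step is much longer than its update step. Under variational stability and an error bound, they obtained a last-iterate rate of $O(t^{-1/3})$, and $O(1/t)$ when the problem is affine.

This leaves two questions. *(i) Is the exponent $1/3$ a property of DSEG or of its analysis? (ii) What is the best rate that any method can achieve under these hypotheses?*

**Our contributions.** We answer both questions.

1. The worst-case rate of DSEG is $\Theta(t^{-1/3})$. The lower bound covers every deterministic stepsize schedule in the range considered in [1] (Theorem 1).
2. A single-call method with averaged exploration converges at rate $O(1/t)$ under the hypotheses of [1, Theorem 3] (Theorem 3). It also converges almost surely with Robbins–Monro stepsizes (Theorem 2), and locally at rate $O(1/t)$ with only two moments of the noise (Theorem 4).
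3. This method is optimal. The number of oracle calls needed to reach mean squared distance $\varepsilon$ is
$$
\Theta\!\left(\frac{\beta^2}{\tau^2}\left[\Big(1+\frac{\kappa^2}{\tau^2}\Big)\log\frac{D^2}{\varepsilon}+\frac{\sigma^2}{\tau^2\varepsilon}\right]\right).
$$
Here $\beta$ is the Lipschitz constant, $\tau$ the error bound constant, $D$ the initial distance, and $\sigma,\kappa$ the noise parameters (Theorem 5).
4. For monotone problems, a longer exploration step removes the factor $\beta^2/\tau^2$ from the $1/\varepsilon$ term (Theorem 6).

| Method | Problems | Mean squared distance after $t$ calls |
|---|---|---|
| DSEG [1] | stable, error bound | $O(t^{-1/3})$ |
| DSEG [1] | stable, affine | $O(1/t)$ |
| DSEG, any stepsizes (Theorem 1) | convex–concave, error bound | $\Omega(t^{-1/3})$ |
| Averaged exploration (Theorem 3) | stable, error bound | $O(\beta^2\sigma^2/(\tau^4t))$ |
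| Any method (Theorem 5) | stable, error bound | $\Omega(\beta^2\sigma^2/(\tau^4t))$ |

*Table 1: Worst-case rates for large $t$.*

**Related works.** Stepsize separation was extended to optimistic methods in [2], and it can fail when both extragradient steps share a sample [3]. Zhuang, Han and Yin [4] prove central limit theorems for DSEG in bilinear games. They point out a nonlinear error term in the analysis of [1], and Theorem 1 shows that such a term cannot be avoided.

Growing batches are another remedy for noise [5]. In fact, running [1, Theorem 3(1)] with periodically doubled batches already gives a $1/\varepsilon$ sample complexity. What is new in our upper bound is that it needs no batches, restarts or inner loops. Pethick et al. [6] avoid batches in the larger weak Minty class, but evaluate one sample at two points and assume mean-square Lipschitz continuity. Optimal rates under strong monotonicity appear in [7]. Residual guarantees without an error bound appear in [8, 9].

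The recursion that we study has appeared in other forms. It extends the reflected gradient method of Malitsky [10]. After a change of variables, it is the dissipative gradient method of Zheng et al. [11], and also an instance of the Omega method of Ramirez et al. [12]. The former was analyzed for deterministic bilinear and strongly convex–concave problems, with an earlier stochastic version for constrained reinforcement learning [13]. The latter was studied empirically. Our contribution here is the analysis for nonlinear, non-monotone stochastic problems, with an averaging weight proportional to the stepsize.

The proof of Theorem 5 builds on the probabilistic zero-chains of Arjevani et al. [14] and the geometrically scaled chains of Yue, Fang and Lin [15]. Stochastic lower bounds under Polyak–Łojasiewicz conditions are proved in [16, 17], and a $\Theta(\varepsilon^{-4})$ residual complexity for weak Minty problems is reported in [18]. Our construction must satisfy variational stability and a global error bound together, and must account for noise that grows with the distance to the solution. To our knowledge, Theorems 1 and 5 have no earlier counterpart for this class.

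## 2 Preliminaries

**Vector field formulation.** We seek a zero of a field $V:\mathbb R^d\to\mathbb R^d$. For a problem $\min_\theta\max_\phi\mathcal L(\theta,\phi)$, the field is $V=(\nabla_\theta\mathcal L,-\nabla_\phi\mathcal L)$, and it is monotone when $\mathcal L$ is convex–concave. The zero set $\mathcal X^*$ is assumed nonempty, and $\operatorname{dist}(x)$ denotes the distance from $x$ to it. The initial point $X_1$ is deterministic, with $\operatorname{dist}(X_1)\le D$.

**Assumption 1.** $V$ is $\beta$-Lipschitz.

**Feedback assumptions.** A query at $x$ returns $\hat V=V(x)+Z$.

**Assumption 2.** Given the history $\mathcal F$ that determines the query point $x$,
$$
\mathbb E[Z\mid\mathcal F]=0,\qquad \mathbb E[\|Z\|^2\mid\mathcal F]\le(\sigma+\kappa\operatorname{dist}(x))^2 .
$$

**Stability and error bound.** The last two hypotheses concern the geometry of the field.

**Assumption 3.** $\langle V(x),x-x^*\rangle\ge0$ for all $x\in\mathbb R^d$ and $x^*\in\mathcal X^*$.

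**Assumption 4.** $\|V(x)\|\ge\tau\operatorname{dist}(x)$ for all $x$, where $0<\tau\le\beta$.

These are the hypotheses of [1, Theorem 3]. The condition $\tau\le\beta$ is automatic unless $V\equiv0$.

## 3 The double stepsize extragradient method and its limitations

The method of [1] is
$$
X_{t+1/2}=X_t-\gamma_t\hat V_t,\qquad X_{t+1}=X_t-\eta_t\hat V_{t+1/2},\tag{DSEG}
$$
where $\hat V_t$ and $\hat V_{t+1/2}$ are oracle calls at $X_t$ and $X_{t+1/2}$. Its rate is established for stepsizes satisfying $\eta_t\le\gamma_t<1/\beta$.

**Theorem 1.** *For every $T\ge1$ there are a convex–concave problem on $\mathbb R^3\times\mathbb R^3$, an oracle, and a point $X_1$ with $\operatorname{dist}(X_1)=1$, such that the following hold.*

1. *Assumptions 1–4 are satisfied with $\beta=3$, $\tau=1/25$, $\sigma=2$ and $\kappa=0$.*
2. *For all deterministic stepsizes $\gamma_t,\eta_t\in[0,1/\beta]$, the iterates of (DSEG) satisfy*
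$$
\mathbb E\operatorname{dist}(X_T)^2\ge10^{-7}\,T^{-1/3}.
$$

The noise in this example is bounded, and its law depends only on the query point. The stepsizes may be tuned with full knowledge of the problem and of $T$.

The intuition is as follows. The exploration step carries noise of size $\gamma_t$, which a nonlinear field converts into a bias. If this bias turns together with the iterate, it cancels the contraction gained by exploring. Shrinking $\gamma_t$ does not help, because the contraction is also proportional to $\gamma_t$. The proof is in Appendix A.

## 4 Reflected gradient with stepsize scaling

Theorem 1 suggests keeping the exploration step long while removing its noise. We fix $\gamma>0$, set $\bar X_1=X_1$ and $\alpha_t=\eta_t/\gamma$, and consider the double stepsize reflected gradient method
$$
X_{t+1/2}=2X_t-\bar X_t,\qquad
X_{t+1}=X_t-\eta_t\hat V_{t+1/2},\qquad
\bar X_{t+1}=(1-\alpha_t)\bar X_t+\alpha_tX_t .\tag{DSRG}
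$$
The displacement $W_t=\bar X_t-X_t$ satisfies
$$
X_{t+1/2}=X_t-W_t,\qquad W_{t+1}=(1-\alpha_t)W_t+\alpha_t\gamma\hat V_{t+1/2}.
$$
Thus the method explores with stepsize $\gamma$ along a moving average of past calls. When $\eta_t\equiv\gamma$, it is the method of [10].

Let $\mathbb E_t$ denote expectation given the history before the $t$-th call. Let $Z_t$ be the noise of that call and $s_t^2=\mathbb E_t\|Z_t\|^2$. Define
$$
\Delta_t=W_t-\gamma V(\bar X_t),\qquad Q_t=2\|W_t\|^2+\|\Delta_t\|^2,
$$
$$
\mathcal E_t(x^*)=\|X_t-x^*\|^2+\|W_t\|^2+\|\Delta_t\|^2 .
$$

**Lemma 1.** *Suppose that Assumptions 1–3 hold, $\gamma\le1/(6\beta)$ and $\eta_t\le\gamma/8$. Then, for every $x^*\in\mathcal X^*$,*
$$
\mathbb E_t\,\mathcal E_{t+1}(x^*)\le\mathcal E_t(x^*)-\tfrac12\alpha_tQ_t+3\eta_t^2s_t^2,\tag{1}
$$
$$
\gamma^2\max\{\|V(X_t)\|^2,\|V(X_{t+1/2})\|^2\}\le2Q_t.\tag{2}
$$

The corresponding bound for (DSEG) has an error term of order $\gamma_t^2\eta_t\sigma^2$. No such term appears in (1). The reason is that the energy evaluates $V$ only at $\bar X_t$, and $\bar X_{t+1}$ is known before the $t$-th call. Fresh noise therefore enters the energy only through quadratic terms.

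## 5 Convergence analysis

### 5.1 Asymptotic convergence

Convergence itself does not require the error bound.

**Theorem 2.** *Suppose that Assumptions 1–3 hold, $\gamma\le1/(6\beta)$, $\eta_t\le\gamma/8$, $\sum_t\eta_t=\infty$ and $\sum_t\eta_t^2<\infty$. Then the iterates $X_t$ of (DSRG) converge almost surely to a point of $\mathcal X^*$.*

### 5.2 Convergence rates

**Global rate.** With the convention $1/0=\infty$, set
$$
\gamma=\frac1{6\beta},\qquad \mu=\frac{\gamma\tau^2}{12}=\frac{\tau^2}{72\beta},\qquad
\bar\eta=\gamma\min\Big\{\frac18,\frac{\tau^2}{48\kappa^2}\Big\}.\tag{3}
$$

**Theorem 3.** *Under Assumptions 1–4, (DSRG) with parameters (3) satisfies the following.*

1. *If $\eta_t\equiv\eta\le\bar\eta$, then*
$$
\mathbb E\operatorname{dist}(X_t)^2\le2(1-\mu\eta)^{t-1}D^2+\frac{6\eta\sigma^2}{\mu}.
$$
2. *If $\eta_t=2/(\mu(t+b))$ with $b\ge2/(\mu\bar\eta)$, then*
$$
\mathbb E\operatorname{dist}(X_t)^2\le\frac{2b^2D^2}{(t+b-1)^2}+\frac{24\sigma^2}{\mu^2(t+b-1)}.
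$$
3. *Let $\ell_1=2D^2$, $\eta_t=\min\{\bar\eta,\mu\ell_t/(12\sigma^2)\}$ and $\ell_{t+1}=(1-\mu\eta_t/2)\ell_t$. Then, for every $N\ge1$,*
$$
\mathbb E\operatorname{dist}(X_{N+1})^2\le2D^2e^{-\mu\bar\eta N/4}+\frac{48\sigma^2}{\mu^2N}.
$$

None of these schedules depends on a horizon, and the second does not use $\sigma$ or $D$. The third is a form of the usual constant-then-decreasing policy; see [19].

**Local rate.** The hypotheses need only hold near a solution.

**Theorem 4.** *Let $x^*\in\mathcal X^*$, and let $\mathcal B$ be the closed ball of radius $r$ around it. Suppose that on $\mathcal B$ the field is $\beta$-Lipschitz and satisfies*
$$
\langle V(x),x-x^*\rangle\ge0,\qquad\|V(x)\|\ge\tau\|x-x^*\|.
$$
*Suppose also that queries in $\mathcal B$ are conditionally unbiased with variance at most $\sigma^2$. Fix $\delta\in(0,1)$, take $\gamma,\mu$ as in (3), and let $\eta_t=2/(\mu(t+b))$, where*
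$$
b\ge\max\Big\{\frac{16}{\mu\gamma},\frac{48\sigma^2}{\mu^2\delta r^2}\Big\},\qquad\|X_1-x^*\|^2\le\frac{\delta r^2}8 .
$$
*Then there is an event $\Omega_0$ of probability at least $1-\delta$ on which all iterates stay in $\mathcal B$, and*
$$
\mathbb E[\|X_t-x^*\|^2\mid\Omega_0]=O(1/t).
$$

The local error bound holds whenever the Jacobian at $x^*$ is invertible [1, Proposition 2]. Theorem 4 thus improves the $O(t^{-1/3})$ rate of [1, Theorem 4], and it replaces a noise moment of order greater than three by the variance.

### 5.3 Optimality

Fix $(\beta,\tau,\sigma,\kappa,D)$. Let $N^*(\varepsilon)$ be the least $N$ such that some algorithm making $N$ oracle calls returns $\hat X$ with $\mathbb E\operatorname{dist}(\hat X)^2\le\varepsilon$ on every problem satisfying Assumptions 1–4, in every dimension. The algorithm may be adaptive and randomized, and it may query anywhere.

**Theorem 5.** *There are absolute constants $c,C>0$ such that, whenever $\beta\ge2\tau$ and $0<\varepsilon\le D^2/32$,*
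$$
c\,M\le N^*(\varepsilon)\le C\,M,\qquad
M=\frac{\beta^2}{\tau^2}\left[\Big(1+\frac{\kappa^2}{\tau^2}\Big)\log\frac{D^2}{\varepsilon}+\frac{\sigma^2}{\tau^2\varepsilon}\right].
$$
*The upper bound is attained by the last iterate of (DSRG).*

The upper bound follows from part 3 of Theorem 3. The lower bound is proved in Appendix D, using an oracle with i.i.d. samples. Once $\beta/\tau$ exceeds an absolute constant, the hard fields are gradients, so the bound applies even to minimization.

### 5.4 A case study of monotone operators

For monotone fields, the exploration step may be much longer than $1/\beta$.

**Theorem 6.** *If $V$ is also monotone, all three parts of Theorem 3 hold with (3) replaced by*
$$
\gamma=\frac1\tau,\qquad\mu=\frac\tau{192},\qquad
\bar\eta=\gamma\min\Big\{\frac1{24(1+2\beta/\tau)^2},\frac{\tau^2}{960\kappa^2}\Big\}.
$$

The noise term is now $O(\sigma^2/(\tau^2t))$. This order is optimal, since the hard fields of Theorem 5 are strongly monotone when $\beta=2\tau$. The extra factor $\beta^2/\tau^2$ in the general noise term is therefore the cost of assuming only variational stability. We do not claim that the transient term in Theorem 6 is optimal.

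## 6 Conclusion

The $t^{-1/3}$ rate of double stepsize extragradient is caused by the noise in its exploration step. Averaging that step gives the optimal complexity for the whole class. Our lower bounds are worst-case statements: the instances depend on the horizon, and those of Theorem 5 are high-dimensional. The asymptotics of (DSEG) on a fixed problem, and optimal tuning without knowledge of the problem constants, are not settled here.

## A Proof of Theorem 1

**The problem.** Set $\nu=1/20$, $\varsigma=1/100$ and $\lambda=10^{-3}T^{-1/6}$. Define the convex functions
$$
F(a,b)=\tfrac14\big[(b-\lambda a)_+^2+(-b-\lambda a)_+^2\big],
$$
$$
f(a,b,b')=F(a,b)+F(-a,b')+\tfrac12(b^2+b'^2).
$$
For $x=(u,w)\in\mathbb R^2\times\mathbb R^4$, let
$$
\mathcal L=\nu u_1u_2+f(u_1,w_1,w_2)-f(u_2,w_3,w_4).
$$
It is minimized over $(u_1,w_1,w_2)$ and maximized over $(u_2,w_3,w_4)$. The problem is convex–concave and $V(0)=0$. Since $\nabla^2f\preceq\operatorname{diag}(2\lambda^2,2,2)$ almost everywhere, $V$ is $3$-Lipschitz.

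Put $Ju=(u_2,-u_1)$ and $h(w)=\frac12(|w_1|-|w_2|,\,|w_3|-|w_4|)$. The map $h$ is $1$-Lipschitz. Differentiation gives two facts.

- **(F1)** $V_u(x)=\nu Ju-\lambda h(w)+e(x)$, where $\|e(x)\|\le2\lambda^2\|u\|$.
- **(F2)** $V_{w_j}$ depends only on $u$ and $w_j$. As a function of $w_j$, it is odd and has slopes in $[1,2]$.

Hence $\|w\|\le\|V(x)\|$ and $(\nu-2\lambda^2)\|u\|\le(1+\lambda)\|V(x)\|$. It follows that $\|x\|\le25\|V(x)\|$, so $0$ is the only solution and Assumption 4 holds.

**The oracle.** Define $\chi(u)\in\{0,1\}^4$ by $(\chi_1,\chi_2)=(1,0)$ if $u_1\ge0$ and $(0,1)$ otherwise. Define $(\chi_3,\chi_4)$ from $u_2$ in the same way. The noise at $(u,w)$ is
$$
Z=(\zeta,\ \varsigma s\chi(u)),
$$
where $\zeta$ is uniform on the unit circle and $s$ is an independent uniform sign. Both are drawn afresh at each call. This noise is centered, and $\|Z\|\le2$.

Write $\hat u=u/\|u\|$, with $\hat u=(1,0)$ if $u=0$. Then
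$$
\langle\hat u,h(\chi(u))\rangle=\tfrac12\|\hat u\|_1\ge\tfrac12.\tag{A.1}
$$

Start from $u=(1,0)$ and $w=0$. We analyze one iteration with stepsizes $\gamma,\eta\le1/3$. Denote its base, leading and next states by $x=(u,w)$, $x'=(u',w')$ and $(u^+,w^+)$. Let $(\zeta,s)$ and $(\zeta',s')$ be its two samples. Along the run, let $\rho_t$ be the expectation of $\|u\|$ at $X_t$, and let $v_t$ be that of $\|w\|^2$.

**(1) The variable $w$.** We have $w'=\tilde w-\gamma\varsigma s\chi(u)$, where $\tilde w=w-\gamma V_w(x)$. By (F2), $\tilde w_j=c_jw_j$ with $c_j\in[1/3,1]$.

If $\psi$ is odd with slopes in $[1,2]$, then
$$
\tfrac12[\psi(a+b)+\psi(a-b)]=\tfrac12[\psi(b+a)-\psi(b-a)]=ca
$$
for some $c\in[1,2]$. Also $\frac12|\psi(a+b)-\psi(a-b)|\le2|b|$.

The point $u'$ does not depend on $s$. Given $x$ and $\zeta$, the variable $V_{w_j}(x')$ therefore has mean $c_j'w_j$ with $c_j'\in[1/3,2]$, and variance at most $4\gamma^2\varsigma^2\chi_j(u)$. Since $w^+=w-\eta V_w(x')-\eta\varsigma s'\chi(u')$,
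$$
v_{t+1}\le(1-\eta/3)^2v_t+\eta^2\varsigma^2(8\gamma^2+2)\le(1-\eta/2)v_t+3\eta^2\varsigma^2 .
$$
By induction, $v_t\le2\varsigma^2$. Set $\omega_t=\sqrt{v_t+\lambda^4}$, so that $\lambda^2\le\omega_t\le0.015$. Concavity of the square root and $v_t/\omega_t\ge\omega_t-\lambda^2$ give
$$
\omega_{t+1}\le\omega_t-\frac\eta4(\omega_t-\lambda^2)+\frac{3\eta^2\varsigma^2}{2\lambda^2}.\tag{A.2}
$$

**(2) The variable $u$.** Let $R=V_u(x)-\nu Ju$. Then $\|R\|\le\lambda\|w\|+2\lambda^2\|u\|$ and $u'=u-\gamma(\nu Ju+R+\zeta)$. Using $J^2=-I$, (A.1) and (F1), respectively,
$$
\begin{aligned}
-\nu\langle\hat u,J\,\mathbb E[u'\mid x]\rangle&\ge-\gamma\nu^2\|u\|-\gamma\nu\|R\|,\\
\lambda\langle\hat u,h(w')\rangle&\ge\lambda\gamma\varsigma/2-\lambda\|w\|,\\
-\langle\hat u,e(x')\rangle&\ge-2\lambda^2\big((1+\gamma\nu)\|u\|+\gamma\|R\|+\gamma\big).
\end{aligned}
$$
Add these inequalities. Since $\varsigma/2-2\lambda\ge\varsigma/4=\nu^2$, we obtain
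$$
-\mathbb E[\langle\hat u,V_u(x')\rangle\mid x]\ge\gamma\nu^2(\lambda-\|u\|)-2\lambda\|w\|-3\lambda^2\|u\|.
$$
Put $z=u-\eta V_u(x')$ and $\bar\rho_t=\min\{\rho_t,\lambda\}$. From $\|z\|\ge\langle\hat u,z\rangle$,
$$
\mathbb E\|z\|\ge(1-\eta\gamma\nu^2-3\eta\lambda^2)\rho_t+\eta\gamma\nu^2\lambda-2\eta\lambda\omega_t\ge\bar\rho_t-5\eta\lambda\omega_t .
$$
The last step replaces $\rho_t$ by $\bar\rho_t$ and uses $\lambda^2\le\omega_t$.

Now $u^+=z-\eta\zeta'$. Given $z$, its norm is distributed as the norm of $(\|z\|+\eta\cos\varphi,\ \eta|\sin\varphi|)$, with $\varphi$ a uniform angle. Jensen's inequality gives $\rho_{t+1}^2\ge(\mathbb E\|z\|)^2+(2\eta/\pi)^2$. Since $a^2\ge\bar\rho_t^2+2\bar\rho_t(a-\bar\rho_t)$ for all $a$,
$$
\rho_{t+1}^2\ge\bar\rho_t^2-10\eta\lambda^2\omega_t+\eta^2/4.\tag{A.3}
$$

**(3) Conclusion.** Let $\Phi_t=\bar\rho_t^2-40\lambda^2\omega_t$. Whenever $\rho_t\ge\lambda$, we have $\Phi_t\ge0.4\lambda^2$. This applies in particular at $t=1$. If instead $\rho_{t+1}<\lambda$, then (A.2) and (A.3) give
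$$
\Phi_{t+1}-\Phi_t\ge\big(\tfrac14-60\varsigma^2\big)\eta^2-10\lambda^4\eta\ge\tfrac15\eta^2-10\lambda^4\eta\ge-125\lambda^8 .
$$
Therefore
$$
\mathbb E\|X_T\|^2\ge\Phi_T\ge0.4\lambda^2-125T\lambda^8\ge\lambda^2/3\ge10^{-7}T^{-1/3}.\qquad\square
$$

## B Proofs for global convergence results

### B.1 Proof of Lemma 1

We drop the index $t$ and mark the next iterate by $+$. Put $Y=X_{t+1/2}$ and $G=\gamma V(Y)$. Then
$$
X^+=X-\alpha G-\eta Z,\qquad W^+=W+\alpha(G-W)+\eta Z,\qquad\bar X^+=\bar X-\alpha W .
$$
Expanding the squares and using $Y=X-W$,
$$
\begin{aligned}
\mathbb E_t\big[\|X^+-x^*\|^2+\|W^+\|^2\big]
={}&\|X-x^*\|^2+\|W\|^2-2\alpha\langle G,Y-x^*\rangle-2\alpha\|W\|^2\\
&+\alpha^2\big(\|G\|^2+\|G-W\|^2\big)+2\eta^2s^2 .
\end{aligned}\tag{B.1}
$$
The inner product is nonnegative by Assumption 3.

Since $\gamma\beta\le1/6$ and $\bar X-Y=2W$,
$$
\|G-\gamma V(\bar X)\|\le\tfrac13\|W\|,\qquad\gamma\|V(\bar X^+)-V(\bar X)\|\le\tfrac\alpha6\|W\|.\tag{B.2}
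$$
Consequently $\Delta^+=(1-\alpha)\Delta+\alpha R+\eta Z$, where $R$ is known before the call and $\|R\|\le\frac12\|W\|$. By convexity,
$$
\mathbb E_t\|\Delta^+\|^2\le(1-\alpha)\|\Delta\|^2+\tfrac\alpha4\|W\|^2+\eta^2s^2.\tag{B.3}
$$

From (B.2) we also have $\|G-W\|\le\|\Delta\|+\frac13\|W\|$ and $\|G\|\le\|\Delta\|+\frac43\|W\|$. Thus
$$
\|G\|^2+\|G-W\|^2\le4(\|\Delta\|^2+\|W\|^2).
$$
Add (B.1) and (B.3), and use $\alpha\le1/8$. The expected change of the energy is at most
$$
-\tfrac54\alpha\|W\|^2-\tfrac12\alpha\|\Delta\|^2+3\eta^2s^2,
$$
which proves (1).

Finally, $\gamma\|V(X)\|\le\|\Delta\|+\frac76\|W\|$. Cauchy–Schwarz gives $(\|\Delta\|+\frac43\|W\|)^2\le\frac{17}9Q$, and (2) follows. $\square$

### B.2 Proof of Theorem 2

We use the Robbins–Siegmund theorem [20]. Suppose that nonnegative adapted processes satisfy $\mathbb E_tU_{t+1}\le(1+a_t)U_t+b_t-c_t$, with $\sum a_t<\infty$ and $\sum b_t<\infty$. Then, almost surely, $U_t$ converges and $\sum c_t<\infty$.

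Fix $x^*\in\mathcal X^*$. Since $\|X_{t+1/2}-x^*\|^2\le2\mathcal E_t(x^*)$, Assumption 2 gives $s_t^2\le2\sigma^2+4\kappa^2\mathcal E_t(x^*)$. By (1), almost surely $\mathcal E_t(x^*)$ converges and $\sum\eta_tQ_t<\infty$.

Apply this to finitely many solutions $x_j$ that affinely span $\mathcal X^*$. If $x^*=\sum c_jx_j$ with $\sum c_j=1$, then $\mathcal E_t(x^*)-\sum c_j\mathcal E_t(x_j)$ does not depend on $t$. Almost surely, then, $\mathcal E_t(x^*)$ converges for all solutions at once.

On this event $(X_t)$ is bounded and $\liminf Q_t=0$. Choose a subsequence along which $Q_t\to0$ and $X_t\to x_\infty$. By (2), $x_\infty\in\mathcal X^*$. The convergent sequence $\mathcal E_t(x_\infty)$ tends to zero along this subsequence, so $X_t\to x_\infty$. $\square$

### B.3 Proof of Theorem 3

Let $\mathcal E_t=\operatorname{dist}(X_t)^2+\|W_t\|^2+\|\Delta_t\|^2$. Since $W_1=0$ and $\gamma\beta\le1$, we have $\mathcal E_1\le2D^2$. Inequality (2) and Assumption 4 give
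$$
\mathcal E_t\le\frac{3Q_t}{\gamma^2\tau^2},\qquad s_t^2\le2\sigma^2+\frac{4\kappa^2Q_t}{\gamma^2\tau^2}.
$$
For $\eta_t\le\bar\eta$, the second bound implies $3\eta_t^2s_t^2\le6\eta_t^2\sigma^2+\alpha_tQ_t/4$. Apply (1), conditionally on the past, with $x^*$ a solution nearest to $X_t$. With $e_t=\mathbb E\mathcal E_t$, we get
$$
e_{t+1}\le(1-\mu\eta_t)e_t+6\eta_t^2\sigma^2,\qquad e_1\le2D^2.\tag{B.4}
$$

Part 1 follows by summing a geometric series.

For part 2, multiply (B.4) by $(t+b)(t+b-1)$ and telescope:
$$
(t+b-1)(t+b-2)\,e_t\le b(b-1)e_1+\frac{24\sigma^2(t-1)}{\mu^2}.
$$
Dividing gives the stated bound.

For part 3, the inequality $6\eta_t^2\sigma^2\le\mu\eta_t\ell_t/2$ shows by induction that $e_t\le\ell_t$. The sequence $\ell_t$ decreases. A step with $\eta_t=\bar\eta$ multiplies it by at most $e^{-\mu\bar\eta/2}$. Any other step increases $1/\ell_t$ by at least $\mu^2/(24\sigma^2)$. One of these two cases occurs in at least $N/2$ of the first $N$ steps. $\square$

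### B.4 Proof of Theorem 6

Keep the notation of B.1, and let $L=1+2\gamma\beta$. Because $V$ is continuous and monotone, the resolvent $P=(I+2\gamma V)^{-1}$ is defined everywhere and nonexpansive. It fixes every solution. Redefine
$$
\Delta=Y-P(\bar X),\qquad Q=16\|W\|^2+\|\Delta\|^2,\qquad\mathcal E=\operatorname{dist}(X)^2+\|W\|^2+\tfrac18\|\Delta\|^2 .
$$
Initially $\|\Delta_1\|\le2D$, so $\mathcal E_1\le2D^2$.

The map $A(y)=y+2\gamma V(y)-\bar X$ is $1$-strongly monotone and $L$-Lipschitz, and it vanishes at $P(\bar X)$. Moreover,
$$
A(Y)=2(G-W),\qquad Y^+=Y-\alpha A(Y)-\alpha W-2\eta Z .
$$
Since $\alpha L^2\le1$, we have $\|\Delta-\alpha A(Y)\|\le(1-\alpha/2)\|\Delta\|$. Also $\|P(\bar X^+)-P(\bar X)\|\le\alpha\|W\|$. By convexity,
$$
\mathbb E_t\|\Delta^+\|^2\le(1-\alpha/2)\|\Delta\|^2+8\alpha\|W\|^2+4\eta^2s^2 .
$$
The bound $\|G-W\|\le L\|\Delta\|/2$ gives
$$
\|G\|^2+\|G-W\|^2\le2\|W\|^2+\tfrac34L^2\|\Delta\|^2 .
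$$
Identity (B.1) holds for every $\gamma$. Combining it with these estimates and $\alpha\le1/(24L^2)$ yields
$$
\mathbb E_t\mathcal E^+\le\mathcal E-\tfrac\alpha{32}Q+3\eta^2s^2 .
$$

Next, $2\gamma V(P(\bar X))=2W+\Delta$ and $\gamma\tau=1$, so $\operatorname{dist}(P(\bar X))\le\|W\|+\frac12\|\Delta\|$. Both $\operatorname{dist}(X)$ and $\operatorname{dist}(Y)$ are therefore at most $2\|W\|+\frac32\|\Delta\|$, whose square is at most $\frac52Q$. Thus
$$
\mathcal E\le3Q,\qquad3\eta^2s^2\le6\eta^2\sigma^2+\frac{15\alpha^2\kappa^2}{\tau^2}Q\le6\eta^2\sigma^2+\frac\alpha{64}Q .
$$
This proves (B.4) with $\mu=\tau/192$. The rest of B.3 applies unchanged. $\square$

## C Proof of Theorem 4

Write $\mathcal E_t=\mathcal E_t(x^*)$, and let $t_*$ be the first time that $\mathcal E_t>r^2/2$. For $t<t_*$ we have $\|X_t-x^*\|+\|W_t\|\le r$. Hence $X_t$, $X_{t+1/2}$, $\bar X_t$ and $\bar X_{t+1}$ lie in $\mathcal B$.

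These are the only points at which the proof of Lemma 1 evaluates $V$. Arguing as in B.3, on $\{t_*>t\}$ we obtain
$$
\mathbb E_t\mathcal E_{t+1}\le(1-\mu\eta_t)\mathcal E_t+3\eta_t^2\sigma^2.\tag{C.1}
$$
It follows that $\mathcal E_{t\wedge t_*}+3\sigma^2\sum_{k\ge t}\eta_k^2$ is a nonnegative supermartingale. Its maximal inequality gives
$$
\mathbb P(t_*<\infty)\le\frac2{r^2}\Big(2\|X_1-x^*\|^2+\frac{12\sigma^2}{\mu^2b}\Big)\le\delta .
$$

Take $\Omega_0=\{t_*=\infty\}$ and $e_t=\mathbb E[\mathcal E_t\mathbf 1_{\{t_*>t\}}]$. The event $\{t_*>t\}$ is determined before the $t$-th call, and it contains $\{t_*>t+1\}$. By (C.1), $e_t$ satisfies the recursion in (B.4), so $e_t=O(1/t)$. Finally,
$$
\mathbb E[\|X_t-x^*\|^2\mid\Omega_0]\le\frac{e_t}{1-\delta}.\qquad\square
$$

## D Proof of the lower bound in Theorem 5

We hide the solution in a chain of blocks. The oracle reveals a block only with small probability, and only after the preceding block has been located. Throughout, $X_1=0$, and $c$ denotes a positive absolute constant that may change between occurrences.

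### D.1 The hard fields

For a parameter $K>1$ chosen below, set
$$
q=\sqrt{1-1/K},\qquad R_k=Dq^{k-1},\qquad a_k=R_k/\sqrt K .
$$
Then $\sum_{i\ge k}a_i^2=R_k^2$. Let $n_0$ be the largest $k$ with $R_k^2>16\varepsilon$, and let $n=n_0+\lceil K\rceil$. Since $q^{2K}\le1/e$,
$$
\sum_{i=k}^na_i^2\ge R_k^2/2\qquad(k\le n_0).\tag{D.1}
$$

Work in $(\mathbb R^m)^n$, and write $x=(x_1,\dots,x_n)$. For hidden indices $j\in\{1,\dots,m\}^n$, put $x_i^*=a_i\mathbf e_{j_i}$, where $\mathbf e_1,\dots,\mathbf e_m$ is the standard basis. Then $\|x^*\|\le D$. Write $y_i=x_i-x_i^*$ and $r_i=\|y_i\|$.

The function $H(z)=(1-\|z\|^2)_+^2$ takes values in $[0,1]$. Its gradient is $-4(1-\|z\|^2)_+z$, which is bounded by $2$ and is $8$-Lipschitz. Define the gates
$$
g_0=1,\qquad g_i(x)=H(2y_i/a_i).
$$
Gate $i$ is *closed* at $x$ if $r_i\ge a_i/2$, and *open* otherwise. If gates $k,\dots,n$ are closed and $k\le n_0$, then (D.1) gives
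$$
\|x-x^*\|^2\ge R_k^2/8.\tag{D.2}
$$

**Lemma 2.** *If $\beta\ge2\tau$, there are $K\ge144/143$ and $B>0$ satisfying*
$$
K\ge c\beta^2/\tau^2,\qquad K/B^2\ge c/\tau^2,
$$
*with the following property. For every $m$ and $j$, there is a field $V=V^0+\sum_{i=1}^nV^i$ such that:*

1. *$V$ satisfies Assumptions 1, 3 and 4, and its only zero is $x^*$.*
2. *$V^0$ does not depend on $j$.*
3. *For $i\ge1$, the term $V^i$ depends only on the hidden indices $j_1,\dots,j_i$. It vanishes wherever $g_{i-1}=0$, and $\|V^i\|\le Ba_i$.*

*Proof.* Let $C_0=11000$.

*Case 1: $\beta<2C_0\tau$.* Take $K=144/143$, so that $q=1/12$, and take $B=3\tau/2$. Let $V^0(x)=Bx$. Let $V^i$ equal $-Bg_{i-1}x_i^*$ in block $i$ and zero elsewhere.

Each $g_i$ is a $(4/a_i)$-Lipschitz function of $x_i$. Hence $\sum_{i\ge1}V^i$ is Lipschitz with constant $4qB=\tau/2$. The field $V$ is therefore $\tau$-strongly monotone and $2\tau$-Lipschitz, and $V(x^*)=0$. The other claims are immediate.

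*Case 2: $\beta\ge2C_0\tau$.* Take $K=(\beta/(C_0\tau))^2$ and $B=\beta/14$. Define
$$
f^0=\frac12\sum_{i=1}^n(\|x_i\|-a_i)_+^2,\qquad f^i=-a_i^2\,g_{i-1}\,H\Big(\frac{y_i}{4a_i}\Big),\qquad V^i=\frac\beta{70}\nabla f^i,
$$
and let $f=\sum_{i=0}^nf^i$. Since $a_i\le a_{i-1}$, we have $\|\nabla f^i\|\le4a_i+a_i/2\le5a_i$ for $i\ge1$. Properties 2 and 3 follow.

Almost everywhere, the two diagonal Hessian blocks of $f^i$ have norms at most $32$ and $1/2$, and the off-diagonal block has norm at most $2$. So $\nabla f^i$ is $34$-Lipschitz. Terms $f^i$ with $i\ge1$ of the same parity involve disjoint blocks, and $\nabla f^0$ is $1$-Lipschitz. Thus $\nabla f$ is $69$-Lipschitz, which gives Assumption 1.

Let $\Pi_i$ be the projection onto the ball of radius $a_i$ centered at the origin. Differentiating,
$$
\nabla_if=c_iy_i+(x_i-\Pi_ix_i),\qquad c_i\ge\frac14g_{i-1}\Big(1-\frac{r_i^2}{16a_i^2}\Big)_+ .
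$$
Here $f^{i+1}$ contributes a further nonnegative amount to $c_i$. As $x_i^*$ lies in that ball, $\langle x_i-\Pi_ix_i,y_i\rangle\ge0$. Hence $\nabla f(x^*)=0$ and $\langle\nabla f(x),x-x^*\rangle\ge0$. The same inequality shows that the two summands of $\nabla_if$ have a nonnegative inner product, so
$$
\|\nabla_if\|\ge\max\{c_ir_i,\ r_i-2a_i\}.\tag{D.3}
$$

It remains to prove the error bound. Let $k$ be the first index with $r_k>a_k/4$. For $i\le k$ we have $g_{i-1}\ge9/16$. If $r_i\le3a_i$, then $c_i\ge63/1024>1/17$. If $r_i>3a_i$, then $r_i-2a_i\ge r_i/3$. By (D.3),
$$
r_i\le17\|\nabla_if\|\quad(i\le k),\qquad r_i\le\|\nabla_if\|+2a_i\quad(i>k).
$$
In particular, $a_k\le68\|\nabla f\|$. Consequently,
$$
\|x-x^*\|\le17\|\nabla f\|+2\sqrt K\,a_k\le153\sqrt K\,\|\nabla f\| .
$$
If no such $k$ exists, then $r_i\le17\|\nabla_if\|$ for all $i$, and the same conclusion holds. Since $70\cdot153\le C_0$, we obtain $\|V(x)\|\ge\tau\|x-x^*\|$. $\square$

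### D.2 The oracle

Let $k(x)$ be the least $k\in\{1,\dots,n+1\}$ such that gates $k,\dots,n$ are closed at $x$. Then $V^i(x)=0$ for $i>k(x)$. Set $V^{n+1}=0$ and
$$
\frac1{p_k}=1+\frac{\sigma^2+\kappa^2R_k^2/8}{B^2a_k^2}\quad(k\le n_0),\qquad p_k=1\quad(k>n_0).
$$
At each call, the oracle draws $\xi$ uniformly from $[0,1]$ and returns
$$
\hat V(x,\xi)=\sum_{i=0}^{k-1}V^i(x)+\frac{\mathbf 1\{\xi\le p_k\}}{p_k}V^k(x),\qquad k=k(x).\tag{D.4}
$$
This answer is unbiased, and it is exact when $k>n_0$. When $k\le n_0$, (D.2) bounds its variance by
$$
B^2a_k^2\Big(\frac1{p_k}-1\Big)=\sigma^2+\frac{\kappa^2R_k^2}8\le\sigma^2+\kappa^2\|x-x^*\|^2 .
$$
So Assumption 2 holds.

### D.3 Progress of an arbitrary algorithm

Fix an algorithm making $N$ calls, and regard its output as query number $N+1$. Take $m=4(N+1)n$, and draw $j_1,\dots,j_n$ independently and uniformly. From the oracle's samples $\xi_t$, define
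$$
I_1=1,\qquad I_{t+1}=I_t+\mathbf 1\{\xi_t\le p_{I_t}\}.
$$
This process does not depend on $j$.

Consider an auxiliary run with the same random seed and the same samples. At time $t$, its oracle uses (D.4), but computes $k(x)$ as if every gate with index at least $I_t$ were closed. The resulting $k$ is at most $I_t$. If $k=I_t$, the term $V^k$ is included only when $I_{t+1}=I_t+1$. The answer therefore depends only on the hidden indices $j_i$ with $i<I_{t+1}$.

Condition on the seed and on all the samples. By induction, the $t$-th auxiliary query depends only on the $j_i$ with $i<I_t$. For each $i$, the $m$ balls of radius $a_i/2$ around $a_i\mathbf e_1,\dots,a_i\mathbf e_m$ are disjoint. Each gate $i\ge I_t$ is thus open at that query with probability at most $1/m$.

By a union bound, with probability at least $3/4$, all gates $i\ge I_t$ are closed at query $t$ for every $t\le N+1$. On this event, the auxiliary and true runs coincide.

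Let $S=\sum_{k\le n_0}1/p_k$. Each increment of the process $\sum_{k<I_t}1/p_k$ has conditional mean one. Markov's inequality gives
$$
\mathbb P(I_{N+1}>n_0)\le N/S .
$$
Suppose that $N\le S/4$. Then, with probability at least $1/2$, gates $n_0,\dots,n$ are closed at the output. By (D.2),
$$
\mathbb E\|\hat X-x^*\|^2\ge R_{n_0}^2/16>\varepsilon .
$$
The same inequality holds for at least one fixed $j$. Hence $N^*(\varepsilon)>S/4$.

### D.4 Conclusion

Using $a_k^2=R_k^2/K$,
$$
S=n_0\Big(1+\frac{\kappa^2K}{8B^2}\Big)+\frac{\sigma^2K}{B^2}\sum_{k\le n_0}R_k^{-2}.
$$
By the choice of $n_0$, we have $q^{-2n_0}\ge D^2/(16\varepsilon)$. Also $q^{-2}-1=1/(K-1)$ and $\varepsilon\le D^2/32$. Therefore
$$
n_0\ge(K-1)\log\frac{D^2}{16\varepsilon}\ge\frac{K-1}5\log\frac{D^2}\varepsilon,
$$
$$
\sum_{k\le n_0}R_k^{-2}=\frac{(K-1)(q^{-2n_0}-1)}{D^2}\ge\frac{K-1}{32\varepsilon}.
$$
Finally, Lemma 2 gives $K-1\ge K/144\ge c\beta^2/\tau^2$ and $K/B^2\ge c/\tau^2$. Thus $S\ge cM$, which completes the proof. $\square$
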